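# Fully coupled averaging with a null-recurrent fast motion of any dimension and any index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pajor-Gyulai and Salins found the fluctuations and the long-time limit of an ODE perturbed by a one-dimensional driftless fast diffusion. We prove the corresponding theorems for fully coupled fast diffusions with drift, in any dimension and with any recurrence index $\alpha\in[0,1)$. Their results are a special case of index $1/2$. Ours include the Bessel-type and narrow-tube problems that they posed.

## 1. Introduction

We study the system
$$
\begin{aligned}
dX^\varepsilon&=\varepsilon^{-2}c(X^\varepsilon,Y^\varepsilon)\,dt+\varepsilon^{-1}\varphi(X^\varepsilon,Y^\varepsilon)\,dW,\\
dY^\varepsilon&=[b_1(Y^\varepsilon)+b_2(X^\varepsilon,Y^\varepsilon)]\,dt+\sigma(X^\varepsilon,Y^\varepsilon)\,dW,\qquad Y^\varepsilon(0)=y_0,
\end{aligned}\tag{1}
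$$
in $\mathbb R^m\times\mathbb R^d$. The fast motion is null recurrent and $b_2,\sigma$ decay in $x$. Thus $Y^\varepsilon$ is a perturbation of the solution $y(t)$ of $\dot y=b_1(y)$, $y(0)=y_0$.

**Known results.** For $m=1$, $c=0$ and $|\varphi|$ bounded above and below, Khasminskii and Krylov [KK] proved the averaging principle. In the same setting Pajor-Gyulai and Salins [PS2], extending [PS1], identified:

- the fluctuations, of order $\sqrt\varepsilon$;
- the fluctuations when $\sigma=0$, of order $\varepsilon$;
- the limit on the time scale $\varepsilon^{-2}$ when $b_1=0$.

To my knowledge these remain the strongest such results with feedback from $Y$ to $X$. Section 7 of [PS2] asks for more general null-recurrent fast motions, in particular Bessel-type motions of dimension in $(1,2]$ and perturbations in a narrow tube.

Phalempin [Ph1, Ph2] proved fluctuation theorems, including for centred perturbations, when the fast motion is a $\mathbb Z$-extension of a chaotic system. There is no feedback in that setting, and the clock is again Brownian local time. Hairer and Manson [HM] obtained related interface limits in periodic homogenization. Other indices are classical for additive functionals and martingales of a single autonomous process [KR, DK, KaKo, HL].

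**What is new.**

1. Theorems 1 and 2 allow any fast dimension, a fast drift and any index $\alpha\in(0,1)$, with correlated noises and feedback on all of $\mathbb R^m$. They contain the three limit theorems of [PS2].
2. Theorem 3 treats the critical index $\alpha=0$, including the tube. The fluctuations have size $\varepsilon\sqrt{\log(1/\varepsilon)}$ and a Laplace law. The long time scale is exponential in $\varepsilon^{-2}$.
3. Theorem 4 treats arbitrary elliptic fast diffusions satisfying the Darling–Kac condition, when the feedback acts in a bounded region.

Throughout, the index does not depend on $y$. The coefficients are continuous, so a Bessel drift is regularized at the origin.

The proofs run the system in the sum of its natural clocks, where tightness is immediate. The time-change device and the use of occupation measures come from Kurtz [Ku1, Ku2].

## 2. Results

We always assume that $c,\varphi,b_2,\sigma$ are continuous, that $\varphi\varphi^T$ is positive definite, and that $b_1$ is $C^1$ with bounded Jacobian $b_1'$. The pair $(X^\varepsilon,Y^\varepsilon)$ is any weak solution of (1), defined for all times, with deterministic initial point.

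The frozen fast generator is $L_y=c\cdot\nabla_x+\frac12\varphi\varphi^T:\nabla_x^2$. Under our hypotheses it is recurrent. Let $\mu_y$ be its invariant measure, normalized as specified below, and write $\mu_y(g)=\int g(x,y)\mu_y(dx)$. Put
$$
\bar b(y)=\mu_y(b_2),\qquad \bar\Sigma(y)=\mu_y(\sigma\sigma^T),\qquad \bar{\mathcal L}=\bar b\cdot\nabla+\tfrac12\bar\Sigma:\nabla^2 .
$$
The long-time results use the following hypothesis. Its well-posedness part is also in the set-up of [PS2].

**(W)** $b_1=0$, and the martingale problem for $\bar{\mathcal L}$ is well posed, without explosion. We write $\bar Y$ for its solution from $y_0$.

### 2.1 Feedback on the whole space

The first hypothesis asks for an approximately harmonic coordinate.

**(V)** There is $V\in C^2(\mathbb R^m\times\mathbb R^d)$, with $\nabla_yV$ and $\nabla_y^2V$ bounded, such that $|V(x,y_0)|\to\infty$ as $|x|\to\infty$. There are also $R_0>0$ and an even, positive, bounded, continuous $\psi\in L^1(\mathbb R)$ such that, with
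$$
\Gamma=|\varphi^T\nabla_xV|^2,\qquad G=\Gamma+(R_0-|V|)^+,\qquad h=\psi(V)G,
$$
we have
$$
G>0,\qquad |L_yV|+|b_2|+|\sigma|^2\le h,\qquad |\varphi^T\nabla_x\nabla_yV|^2\le CG .
$$

By Lemma 3 below, the limits
$$
q_\pm(y)=\lim_{R\to\infty}\frac1{2R}\,\mu_y\big(\Gamma\,1_{\{0<\pm V<R\}}\big)
$$
exist and are not both zero. Under (V) we normalize $\mu_y$ by $q_++q_-=1$.

The second hypothesis fixes the index.

**(V$_\alpha$), $0<\alpha<1$.** There is a continuous $w(v,y)>0$, with $\log w$ Lipschitz in $y$ uniformly in $v$, such that $w(V,y)\Gamma\to1$ as $|x|\to\infty$, locally uniformly in $y$. Moreover
$$
\lim_{R\to\infty}\frac R{\mathsf T(R)}\int_0^Rw(\pm v,y)\,dv=\frac1{4\alpha(1-\alpha)a_\pm(y)}.\tag{2}
$$
Here $\mathsf T$ is continuous, increasing and regularly varying of index $1/\alpha$, and $a_\pm$ are bounded away from $0$ and $\infty$. It follows that $a_\pm$ are Lipschitz.

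**(V$_0$)** $(\log\Gamma)/|V|\to-2$ as $|x|\to\infty$, locally uniformly in $y$.

The limit of the fast motion is a continuous process $Z$ with $Z_0=z_0$, together with a continuous nondecreasing process $\ell$ with $\ell_0=0$. Given the slow path $Y$, they satisfy
$$
\begin{gathered}
Z^\pm-\int_0^\cdot q_\pm(Y)\,d\ell\ \text{ are local martingales},\\
d\langle Z\rangle=4\alpha^2a_{\operatorname{sgn}Z}(Y)\,|Z|^{2-1/\alpha}1_{\{Z\ne0\}}\,dt,\qquad
\int1_{\{Z\ne0\}}d\ell=\int1_{\{Z=0\}}dt=0,
\end{gathered}\tag{3}
$$
where $Z^\pm$ are the positive and negative parts. By Tanaka's formula, $\ell$ is the symmetric local time of $Z$ at $0$. The system (3) describes, in natural scale, a skew Bessel process of dimension $2-2\alpha$ whose skewness and speeds depend on $Y$.

We write $Z^\varepsilon=V(X^\varepsilon,Y^\varepsilon)/N$, where $N$ is specified in each theorem.

**Theorem 1 (fluctuations).** *Assume (V) and (V$_\alpha$) with $0<\alpha<1$. Define $N$ by $\mathsf T(N)=\varepsilon^{-2}$, and suppose $Z^\varepsilon(0)\to z_0$. Then (3) with $Y=y(\cdot)$ has a solution, unique in law, and*
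$$
\Big(Z^\varepsilon,\frac{Y^\varepsilon-y}{\varepsilon\sqrt N}\Big)\Rightarrow(Z,\zeta)\quad\text{in }C([0,\infty)).
$$
*Here $\zeta_0=0$ and*
$$
d\zeta=b_1'(y(t))\zeta\,dt+\bar\Sigma(y(t))^{1/2}\,d\mathsf B(\ell_t),
$$
*with $\mathsf B$ a Brownian motion independent of $Z$. If $\sigma=0$, the same holds for $(Y^\varepsilon-y)/(\varepsilon^2N)$, with the last term replaced by $\bar b(y(t))\,d\ell_t$.*

**Theorem 2 (long times).** *Assume (V), (V$_\alpha$) with $0<\alpha<1$, and (W). Let $N=\varepsilon^{-2}$, and suppose $Z^\varepsilon(0)\to z_0$. Then $(Z^\varepsilon,Y^\varepsilon)(\varepsilon^2\mathsf T(N)\,\cdot)$ converges in law in $C([0,\infty))$. The limit is the solution, unique in law, of (3) together with*
$$
Y=y_0+\int_0^\cdot\bar b(Y)\,d\ell+M,\qquad \langle M\rangle=\int_0^\cdot\bar\Sigma(Y)\,d\ell,\tag{4}
$$
*where $M$ is a continuous local martingale.*

*Moreover $Y_t=\tilde Y(\tilde\ell_t)$, where $\tilde Y$ has generator $\kappa^{-1}\bar{\mathcal L}$ with*
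$$
\kappa=q_+a_+^{-\alpha}+q_-a_-^{-\alpha}.
$$
*The clock $\tilde\ell$ is the local time at $0$ of an independent Bessel process of dimension $2-2\alpha$, normalized as the compensator of its $2\alpha$-th power.*

Let $\Phi$ solve $\dot\Phi=b_1'(y(t))\Phi$ with $\Phi(0)=I$. Let $\mathbf e$ be standard exponential, and let $\mathbf g$ be an independent standard Gaussian vector.

**Theorem 3 (critical index).** *Assume (V) and (V$_0$), and let $X^\varepsilon(0)=x_0$.*

*(a) With $N=\log(1/\varepsilon)$,*
$$
\frac{Y^\varepsilon-y}{\varepsilon\sqrt N}\Rightarrow\sqrt{\mathbf e}\,\Phi(\cdot)\,\bar\Sigma(y_0)^{1/2}\mathbf g\quad\text{in }C((0,\infty)).
$$
*If $\sigma=0$, then $(Y^\varepsilon-y)/(\varepsilon^2N)\Rightarrow\mathbf e\,\Phi(\cdot)\,\bar b(y_0)$.*

*(b) Under (W), the finite-dimensional distributions of $(Y^\varepsilon(e^{2\rho/\varepsilon^2}))_{\rho>0}$ converge to those of $\bar Y(\Lambda_\rho)$. Here $\Lambda_\rho$ is the Skorokhod regulator of an independent reflected Brownian motion from $0$, evaluated when that motion first hits $\rho$.*

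Since $\Lambda_\rho$ is exponential with mean $\rho$, the limiting marginals in (b) are given by the resolvent $(1-\rho\bar{\mathcal L})^{-1}$.

### 2.2 Examples

**The setting of [PS2].** Here $m=1$, $c=0$, and the coefficients are Lipschitz. The function $|\varphi|^2$ is bounded above and below, and $|\varphi|^{-2}$ has Cesàro limits at $\pm\infty$. The functions $\sup_y|b_2|$ and $\sup_y|\sigma|^2$ are integrable, and the Lipschitz property makes them bounded and continuous.

Take $V=x$, $w=|\varphi|^{-2}$, $\mathsf T(R)=R^2$ and $\alpha=\frac12$. Then $\mu_y=|\varphi|^{-2}dx$ and $q_\pm=\frac12$, and Theorems 1 and 2 give the three limit theorems of [PS2].

In the next two examples $c,\varphi,b_2,\sigma$ are bounded and $\eta\in(0,1]$. The estimates hold as $|x|\to\infty$, uniformly in $y$.

**Bessel type of dimension $\delta\in(0,2]$, in any $\mathbb R^m$.** Let $a$ be Lipschitz and bounded away from $0$ and $\infty$. Suppose
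$$
\begin{gathered}
\varphi\varphi^T=a(y)I+O(|x|^{-\eta}),\qquad 2x\cdot c=(\delta-m)a(y)+O(|x|^{-\eta}),\\
|b_2|+|\sigma|^2=O(|x|^{-\delta-\eta}).
\end{gathered}
$$
For $\delta<2$, put $\alpha=1-\delta/2$ and $V=|x|^{2\alpha}$ for large $|x|$, multiplied by $\operatorname{sgn}x$ if $m=1$. Then $L_yV=O(|x|^{-\delta-\eta})$ and $\Gamma\sim4\alpha^2a|V|^{2-1/\alpha}$. So (V) and (V$_\alpha$) hold with $\psi=C(1+|v|)^{-1-\eta/(2\alpha)}$, $\mathsf T(R)=R^{1/\alpha}$ and $a_\pm=a$. The fluctuations have size $\varepsilon^{\delta/2}$, and the long time scale is $\varepsilon^{-2\delta/(2-\delta)}$.

For $\delta=2$, Theorem 3 applies with $V=\log|x|$ for large $|x|$ and $\psi=Ce^{-\eta|v|}$.

**An anisotropic tube.** Let $m=2$, and let $\mathsf A\in C_b^2$ be uniformly elliptic. Suppose
$$
\varphi\varphi^T=\mathsf A(y)+O(|x|^{-\eta}),\qquad c=O(|x|^{-1-\eta}),\qquad |b_2|+|\sigma|^2=O(|x|^{-2-\eta}).
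$$
For $V=\frac12\log(1+x^T\mathsf A(y)^{-1}x)$ we have $\Gamma\asymp|x|^{-2}$, $L_yV=O(|x|^{-2-\eta})$ and $\nabla_x\nabla_yV=O(|x|^{-1})$. So Theorem 3 applies.

### 2.3 Arbitrary fast diffusions

The last theorem needs no coordinate $V$. Let $\mathcal U^y_p=(p-L_y)^{-1}$ be the resolvent of the frozen diffusion.

**(DK$_\alpha$), $0\le\alpha<1$.**

- There is a closed ball $K$ such that $c$ and $\varphi$ do not depend on $y$ for $x\notin K$. They are locally Lipschitz, and bounded on $K\times\mathbb R^d$.
- $L_{y_0}$ is recurrent, hence so is every $L_y$. Also $|b_2|+|\sigma|^2\le h(x)$ for a positive continuous $h\in L^1(\mu_{y_0})$.
- There is a continuous increasing $\mathsf N(T)\to\infty$, regularly varying of index $\alpha$, such that for a suitable normalization of each $\mu_y$,
$$
\lim_{T\to\infty}\mathsf N(T)^{-1}\,\mathcal U^y_{1/T}\,g(x)=\mu_y(g)\qquad\text{for all }x,\ y\text{ and }g\in C_c(\mathbb R^m).\tag{5}
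$$

**Theorem 4.** *Assume (DK$_\alpha$), and let $X^\varepsilon(0)=x_0$. For $\alpha>0$, let $\ell$ be the inverse of the subordinator with Laplace exponent $\lambda^\alpha$.*

*(a) Let $N=\mathsf N(\varepsilon^{-2})$. If $\alpha>0$, the conclusions of Theorem 1 for $Y^\varepsilon$ hold with this $\ell$ and an independent $\mathsf B$. If $\alpha=0$, the conclusions of Theorem 3(a) hold.*

*(b) If $\alpha>0$, (W) holds and $\mathsf N(T)=\varepsilon^{-2}$, then $Y^\varepsilon(\varepsilon^2T\,\cdot)\Rightarrow\bar Y\circ\ell$ in $C([0,\infty))$, with $\bar Y$ and $\ell$ independent.*

Suppose there is no feedback, $b_1=0$, $\sigma=0$ and $b_2=b_2(x)\ge0$. Then $Y^\varepsilon-y_0$ is an occupation time. By the converse theorem of Darling and Kac [DK], regular variation is needed for a nondegenerate limit even in that case.

## 3. Averaging in a total clock

We shall see that each of (V) and (DK$_\alpha$) implies the following condition.

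**(L)** Every $L_y$ is recurrent. There are $U\ge0$, of class $C^2$ in $x$, and a continuous $\omega\ge0$ such that $L_yU\le(C-\omega)h$. Moreover $\omega\to\infty$ as $|x|\to\infty$, locally uniformly in $y$.

**Lemma 1.** *Under (L), there is exactly one probability measure $\pi_y$ such that $\pi_y(h^{-1}L_yf)=0$ for all $f\in C_c^2$. It has full support, is weakly continuous in $y$, and equals $h\mu_y/\mu_y(h)$.*

*Proof.* By recurrence, $\int_0^\infty h\,dr=\infty$ along the frozen diffusion. So the time-changed diffusion with generator $h^{-1}L_y$ does not explode. Its martingale problem is well posed, and it is strong Feller and irreducible [SV]. It therefore has at most one invariant probability, which has full support. By Echeverría's theorem [EK, Theorem 4.9.17], any probability annihilating $h^{-1}L_yC_c^2$ is invariant.

Dynkin's formula for $U$ bounds the expected time averages of $\omega$ by $C+o(1)$. A limit point of the averaged occupation laws is then an invariant probability $\pi_y$ with $\pi_y(\omega)\le C$. This bound gives tightness locally in $y$, and uniqueness then gives continuity. Undoing the time change gives the last formula. ∎

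Pass to the fast time $r$, which is the original time divided by $\varepsilon^2$. With a new Brownian motion,
$$
dX=c\,dr+\varphi\,dW,\qquad dY=\varepsilon^2(b_1+b_2)\,dr+\varepsilon\sigma\,dW .
$$
Take a sequence $\varepsilon=\varepsilon_n\to0$ and parameters $N,T\to\infty$, and put $\gamma=\varepsilon^2N$. There are two regimes:

- the *fluctuation regime*, where $T=\varepsilon^{-2}$ and $\gamma\to0$;
- the *long-time regime*, where (W) holds and $\gamma=1$.

Define
$$
t=\frac rT,\quad A=\frac1N\int h\,dr,\quad u=\frac1{N^2}\int G\,dr,\quad D=\frac1N\int b_2\,dr,\quad M=\frac1{\sqrt N}\int\sigma\,dW .
$$
Under (DK$_\alpha$) we set $u=0$. In both regimes,
$$
Y=y_0+\int b_1(Y)\,dt+\gamma D+\sqrt\gamma\,M.\tag{6}
$$

The *total clock* is $s=t+A+u$. A superscript $n$ denotes a process as a function of $s$. The processes $t^n,A^n,u^n,D^n,\langle M^n\rangle$ are 1-Lipschitz. By the Burkholder–Davis–Gundy and Gronwall inequalities, they are tight jointly with $M^n$ and $Y^n$, and $\sup_nE\sup_{s\le S}|Y_s^n|^2<\infty$.

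In each setting we shall also verify two more conditions.

**(T)** For every $S$, $\ \lim_{R\to\infty}\limsup_nE\int_0^S1_{\{|X^n|>R\}}dA^n=0$.

**(C)** The map $y\mapsto\mu_y(h)$ is continuous.

We pass freely to subsequences and use Skorokhod's representation, so that tight processes converge almost surely, locally uniformly. Limits carry no superscript, and $(\mathcal F_s)$ is the usual augmentation of their filtration. To prove the theorems it suffices to identify every such limit. Put
$$
d\ell=dA/\mu_Y(h).
$$

**Lemma 2.** *Assume (L), (T) and (C).*

*(i) If $g$ is continuous and $g/h$ is bounded for $y$ in compact sets, then*
$$
\int_0^s(g/h)(X^n,Y^n)\,dA^n\to\int_0^s\mu_Y(g)\,d\ell .
$$

*(ii) $D=\int\bar b(Y)d\ell$, and $M$ is a martingale with $\langle M\rangle=\int\bar\Sigma(Y)d\ell$.*

*(iii) $t_\infty+\ell_\infty+u_\infty=\infty$ almost surely.*

*(iv) In the fluctuation regime, $Y_s=y(t_s)$ and $(Y^n-y(t^n))/\sqrt\gamma\to\zeta$, where*
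$$
\zeta=\int b_1'(y(t))\,\zeta\,dt+M .
$$
*If $\sigma=0$, the same holds with $\gamma$ and $D$ in place of $\sqrt\gamma$ and $M$.*

*Proof.* (i) By (T), the random measures $\delta_{X^n_s}(dx)\,dA^n_s$ are tight. We may assume they converge weakly on bounded time intervals to some $\Pi_s(dx)\,dA_s$, where the $\Pi_s$ are probabilities. The integral in (i) then tends to $\int_0^s\Pi((g/h)(\cdot,Y))\,dA$.

For $f\in C_c^2$, Itô's formula writes $\int_0^s(L_{Y^n}f/h)\,dA^n$ as $N^{-1}[f(X^n_s)-f(X_0^n)]$ minus a local martingale. The bracket of that martingale is $N^{-1}\int|\varphi^T\nabla f|^2h^{-1}dA^n$, which tends to $0$. Hence $\Pi_s(h^{-1}L_{Y_s}f)=0$ for $dA$-a.e. $s$. Using a countable dense family of $f$ and Lemma 1, we get $\Pi_s=\pi_{Y_s}$ for $dA$-a.e. $s$.

(ii) Apply (i) to $b_2$ and $\sigma\sigma^T$. The martingale property passes to the limit because the brackets are uniformly Lipschitz.

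(iii) We claim that $Y$ is bounded on $\{t_\infty+\ell_\infty<\infty\}$. In the fluctuation regime this holds because (6) gives $Y=y(t)$. In the long-time regime, $Y$ read in the clock $\ell$ solves the martingale problem for $\bar{\mathcal L}$ up to time $\ell_\infty$. Stopped on leaving a ball, it extends to a full solution. The claim then follows from non-explosion in (W).

By (C), $A_\infty<\infty$ on this event. Since $t+A+u=s$, we get $u_\infty=\infty$ there.

(iv) The normalized difference satisfies
$$
\zeta^n=\int J^n\zeta^n\,dt^n+\sqrt\gamma D^n+M^n,
$$
where $J^n$ is the average of $b_1'$ over the segment from $y(t^n)$ to $Y^n$. Since $J^n\to b_1'(y(t))$ locally uniformly and $dt^n\le ds$, Gronwall's inequality gives the claim. The case $\sigma=0$ is identical. ∎

## 4. The fast motion under (V)

We first check (L). Choose an even continuous $\omega_0\ge0$, tending to infinity, with $\omega_0\psi\in L^1$. Choose an even $C^2$ function $F\ge0$ with $F'(v)=1+2\int_v^\infty\omega_0\psi$ for $v\ge R_0$. Then
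$$
L_yF(V)=F'(V)L_yV+\tfrac12F''(V)\Gamma\le(C-\omega_0(V))\,h .
$$
The function $F(V)$ tends to infinity and is superharmonic outside a compact set. So $L_y$ is recurrent, and (L) holds.

Fix $\chi\in C^2(\mathbb R)$ with $\chi(v)=v^+$ for $|v|\ge1$. The functions $h^{-1}L_y\chi(\pm V)$ are bounded and continuous.

**Lemma 3.** *The limits $q_\pm(y)$ exist, are not both zero, and equal $\mu_y(L_y\chi(\pm V))$. With the normalization $q_++q_-=1$, condition (C) holds and $q_\pm$ are continuous.*

*Proof.* Let $p$ and $j$ be the images of $\Gamma\mu_y$ and $(L_yV)\mu_y$ under $V(\cdot,y)$. The measure $p$ is locally finite, and $j$ is a finite signed measure.

If $f'\in C_c^1$, then $f(V)$ and $h^{-1}L_yf(V)$ are bounded. Stationarity of $\pi_y$ therefore gives
$$
\int f'\,dj+\tfrac12\int f''\,dp=0 .
$$
Thus $p'=2j$ in distributions, and $p$ has a density of bounded variation, again denoted $p$. Hence $q_\pm=\frac12p(\pm\infty)$. Integration by parts shows that $\mu_y(L_y\chi(\pm V))$ has the same value.

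For $|v|>R_0$ we have $|p'|\le2\psi p$. By Gronwall's inequality, $p(\pm\infty)=0$ only if $p$ vanishes on the corresponding half-line. This cannot happen on both half-lines, since $\mu_y$ has full support and $\Gamma>0$ on $\{|V|>R_0\}$.

Finally, $q_\pm/\mu_y(h)=\pi_y(h^{-1}L_y\chi(\pm V))$ is continuous by Lemma 1. The sum of these two functions is $1/\mu_y(h)$. ∎

Let $Z^n=V(X^n,Y^n)/N$, with $Z_0^n\to z_0$. Itô's formula gives
$$
Z^n=Z_0^n+B^n+\tilde B^n+\int\frac{L_YV}h\,dA^n+\mathcal R^n .
$$
Here $B^n=N^{-1}\int\nabla_xV\cdot\varphi\,dW$ and $\tilde B^n=N^{-1}\sqrt\gamma\int\nabla_yV\cdot dM^n$, and $\mathcal R^n$ has finite variation. Since $dA^n=N\psi(V)\,du^n$, hypothesis (V) gives
$$
d\langle B^n\rangle=\frac\Gamma G\,du^n,\qquad d\langle\tilde B^n\rangle\le\frac CN\,du^n,\qquad\big|d\langle Z^n\rangle-d\langle B^n\rangle\big|\le\frac C{\sqrt N}\,du^n,\tag{7}
$$
$$
|d\mathcal R^n|\le\frac CN(1+|Y^n|)\,ds+C(\dot u^n\dot A^n)^{1/2}ds.\tag{8}
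$$
The last term in (8) bounds the mixed Itô term, which is at most $C\varepsilon N^{-1}\sqrt{Gh}\,dr$. In particular $Z^n$ and $B^n$ are tight, and we include them among the convergent processes.

By Tanaka's formula, the expected local time of $Z^n$ on $[0,S]$ is bounded uniformly in $n$ and in the level. The occupation formula and (7) then give, for Borel $f\ge0$ and large $n$,
$$
E\int_0^Sf(Z^n)1_{\{|V|>R_0\}}\,du^n\le C_S\int f(z)\,dz.\tag{9}
$$
Using $dA^n=N\psi(V)\,du^n$ again, we obtain for $R\ge R_0$
$$
E\int_0^S1_{\{|V|>R\}}dA^n\le C_S\int_{|v|>R}\psi,\qquad\int_0^S1_{\{|V|\le R\}}du^n\le\frac S{N\min_{[-R,R]}\psi}.\tag{10}
$$
The first bound and the tightness of $Y^n$ prove (T).

**Lemma 4.** *The processes $Z^\pm-\int q_\pm(Y)d\ell$ are martingales, $\langle Z\rangle=u$, and*
$$
\int1_{\{Z\ne0\}}d\ell=\int1_{\{Z=0\}}du=0 .
$$

*Proof.* Split $\int_0^S(\dot u^n\dot A^n)^{1/2}ds$ according to whether $|V|\le R$, and apply Cauchy–Schwarz and (10). Letting $n\to\infty$ and then $R\to\infty$ shows that this integral tends to $0$ in $L^1$. By (8), so does the variation of $\mathcal R^n$. Thus $Z-B$ has finite variation, and $\langle Z\rangle=\langle B\rangle=u$ by (7) and (10).

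Apply Itô's formula to $N^{-1}\chi(\pm NZ^n)=(Z^n)^\pm+O(N^{-1})$. The result is a martingale with uniformly Lipschitz bracket, plus $\int h^{-1}L_Y\chi(\pm V)\,dA^n$, plus an error. By (7), the error is bounded by
$$
C\int|d\mathcal R^n|+C\sqrt N\int1_{\{|V|\le1\}}du^n,
$$
which tends to $0$ in $L^1$. Lemmas 2(i) and 3 give the first assertion.

By (10), $\int_0^S(|Z^n|\wedge1)\,dA^n\to0$ in $L^1$, so $d\ell$ is carried by $\{Z=0\}$. By (9) and (10), $E\int_0^Sf(Z)\,du\le C_S\int f$ for nonnegative $f\in C_c$. So $du$ does not charge $\{Z=0\}$. ∎

The brackets of $Z$ and $M$ are carried by disjoint sets. The Kunita–Watanabe inequality therefore gives $\langle Z^\pm,M\rangle=0$. The same argument applies to any solution of (3)–(4).

Also, $|Z|-\ell$ is a martingale with bracket $u$. By the Dambis–Dubins–Schwarz theorem and Skorokhod's lemma,
$$
(|Z_s|,\ell_s)=(\mathsf R,\mathsf l)(u_s),\tag{11}
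$$
where $\mathsf R$ is a reflected Brownian motion and $\mathsf l$ is its regulator. In particular, $\ell$ and $A$ are constant on any interval where $u$ is constant. Lemma 2(iii) becomes
$$
t_\infty+u_\infty=\infty.\tag{12}
$$

So far the index has played no role. It enters only through the physical clock $t$.

## 5. Proofs of Theorems 1 and 2

### 5.1 The physical clock

Assume (V$_\alpha$), and take $T=\mathsf T(N)$. Note that $N/T\to0$.

**Lemma 5.** *We have $t=\int\mathfrak m(Z,Y)\,du$, where*
$$
\mathfrak m(z,y)=\frac{|z|^{1/\alpha-2}}{4\alpha^2a_{\operatorname{sgn}z}(y)}\qquad(z\ne0).
$$
*The process $t$ is strictly increasing and unbounded.*

*Proof.* We have $dt^n=N^2(TG)^{-1}du^n$. Put $\mathfrak m_n(z,y)=N^2T^{-1}w(Nz,y)$. By (2) and regular variation, $\int_0^z\mathfrak m_n\to\int_0^z\mathfrak m$ for each $y$. By monotonicity, the convergence is locally uniform in $z$.

*No time is spent at $0$.* Work on the event that $Y^n$ stays in a fixed ball during $[0,S]$. Choose $R\ge R_0$ such that $1/G\le Cw(V,y_0)$ whenever $|V|>R$ and $y$ is in this ball. On $\{|V|\le R\}$ the function $h$ is bounded below, so $dt^n\le C(N/T)\,dA^n$ there.

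By (9), the expected $dt^n$-measure of $\{R/N<|Z^n|\le\delta\}$ is at most $C\int_{-\delta}^\delta\mathfrak m_n(z,y_0)\,dz$. The limit of this bound is $O(\delta^{1/\alpha-1})$. Letting $\delta\to0$ and enlarging the ball gives $\int1_{\{Z=0\}}dt=0$.

*Away from $0$.* Let $0\le f\in C_c^1(\mathbb R\setminus\{0\})$. By (V$_\alpha$) and (7),
$$
\int_0^sf(Z^n)\,dt^n=(1+o(1))\int_0^sf(Z^n)\,\mathfrak m_n(Z^n,Y^n)\,d\langle Z^n\rangle .
$$
We use a corrector as in [KK]. For fixed $y$, define $F_n$ by $F_n''=f\cdot(\mathfrak m_n-\mathfrak m)(\cdot,y)$ and $F_n(0)=F_n'(0)=0$. Integration by parts gives $\|F_n'\|_\infty\to0$. By Itô's formula, $\int F_n''(Z^n)\,d\langle Z^n\rangle\to0$ locally uniformly in probability.

Along a subsequence we therefore have, almost surely, for all $s$ and all rational $y$,
$$
\int_0^sf(Z^n)\,\mathfrak m_n(Z^n,y)\,d\langle Z^n\rangle\to\int_0^sf(Z)\,\mathfrak m(Z,y)\,du .
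$$
The functions $\log\mathfrak m_n$ are uniformly Lipschitz in $y$, and $Y^n\to Y$ locally uniformly. Freezing $Y$ on a fine partition gives $\int f(Z)\,dt=\int f(Z)\mathfrak m(Z,Y)\,du$. This proves the formula for $t$.

If $t$ were constant on an interval, then so would be $u$ and $A$, contradicting $t+A+u=s$. If $u_\infty=\infty$, then (11) gives
$$
t_\infty\ge C^{-1}\int_0^\infty1_{[1,2]}(\mathsf R_v)\,dv=\infty .
$$
By (12), $t_\infty=\infty$ in every case. ∎

The inverses of $t^n$ therefore converge locally uniformly, and all processes converge in the clock $t$. By Lemmas 4 and 5, the limit satisfies (3) in that clock. In the long-time regime it also satisfies (4). It remains to identify its law.

### 5.2 Uniqueness in the fluctuation regime

Let $H(z)=\int_0^ze^{-|v|^{1/\alpha}/2}dv$, a bounded $C^2$ function. For $z,\theta>0$, direct differentiation gives
$$
\partial_\theta H(z\theta^{-\alpha})=2\alpha^2z^{2-1/\alpha}\,\partial_z^2H(z\theta^{-\alpha}).\tag{13}
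$$
A finite measure on $(0,\infty)$ is determined by the integrals of $H(\lambda z)$, $\lambda>0$. Indeed, their $\lambda$-derivative is a Laplace transform in the variable $z^{1/\alpha}$.

**Lemma 6.** *The system (3) with $Y=y(\cdot)$ has at most one solution in law.*

*Proof.* Write $q_\pm(s)$ and $a_\pm(s)$ for the values at $y(s)$. Put $\Theta_\pm(s,t)=\int_s^ta_\pm$ and $\nu(ds)=E\,d\ell_s$.

Apply Itô's formula to $s\mapsto H\big(Z_s^\pm(\theta+\Theta_\pm(s,t))^{-\alpha}\big)$. By (13), this bounded process is a local martingale plus an increasing process. Localization and monotone convergence give
$$
EH(Z_t^\pm\theta^{-\alpha})=H\big(z_0^\pm(\theta+\Theta_\pm(0,t))^{-\alpha}\big)+\int_0^t\frac{q_\pm(s)\,\nu(ds)}{(\theta+\Theta_\pm(s,t))^\alpha}.\tag{14}
$$
In particular, $\nu$ is locally finite.

Add the two identities and let $\theta\downarrow0$. The left side tends to $H(\infty)P(Z_t\ne0)$, which equals $H(\infty)$ for a.e. $t$. So the difference $\Delta$ of the measures $\nu$ of two solutions satisfies the Abel equation
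$$
\int_0^t\frac{k(s,t)}{(t-s)^\alpha}\,\Delta(ds)=0\quad\text{for a.e. }t,\qquad k(s,t)=\sum_\pm q_\pm(s)\Big(\frac{\Theta_\pm(s,t)}{t-s}\Big)^{-\alpha}.
$$
On bounded intervals, $k$ is bounded away from $0$ and $\infty$ and is Lipschitz in $t$, uniformly in $s$.

Integrate the equation against $(r-t)^{\alpha-1}dt$ over $(0,r)$. This gives $\int_0^rJ(s,r)\Delta(ds)=0$, where
$$
J(s,r)=\int_0^1k(s,s+v(r-s))\,v^{-\alpha}(1-v)^{\alpha-1}dv .
$$
The kernel $J$ is also bounded below and Lipschitz in its second variable. By Fubini's theorem,
$$
\int_0^rJ(s,s)\,\Delta(ds)=-\int_0^r\int_0^v\partial_2J(s,v)\,\Delta(ds)\,dv .
$$
Hence $|\Delta|([0,r])\le C\int_0^r|\Delta|([0,v])\,dv$, and so $\Delta=0$.

Now (14) determines the law of $Z_t$. This holds for every starting time and point, and (3) is preserved under conditioning on the past. Uniqueness of one-dimensional marginals therefore implies uniqueness in law [EK, Theorem 4.4.2]. ∎

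*Proof of Theorem 1.* By Lemmas 2(iv) and 6, it remains to find the law of $M$ given $Z$. Let $\xi$ be a deterministic step function with compact support. Let $\tau$ be the first time $\ell$ reaches a given level, and put
$$
\mathcal E=\exp\Big(\int_0^\tau\xi\cdot dM-\tfrac12\int_0^\tau\xi^T\bar\Sigma(y(t))\xi\,d\ell\Big).
$$
By Novikov's criterion, $E\mathcal E=1$. Since $M$ is orthogonal to $Z^\pm$, Girsanov's theorem shows that (3) still holds under $\mathcal E\cdot P$. By Lemma 6, $E[\mathcal E\mid Z]=1$.

Both $\ell$ and $\tau$ are functions of $Z$, and the level is arbitrary. So, given $Z$, the process $M$ is centred Gaussian with independent increments and covariance $\int\bar\Sigma(y(t))\,d\ell_t$. This is the stated law. ∎

### 5.3 Uniqueness in the long-time regime

**Lemma 7.** *Under (W), the system (3)–(4) has at most one solution in law, and it has the representation stated in Theorem 2.*

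*Proof.* We use the balayage formula [RY, Theorem VI.4.2]. If $S$ is a continuous semimartingale, $g_t$ is its last zero before $t$, and $k$ is locally bounded and predictable, then
$$
k_{g_t}S_t=k_0S_0+\int_0^tk_{g_s}\,dS_s .
$$

The process $Y$ is constant on the excursion intervals of $Z$. So the formula applies to $\tilde Z^\pm=a_\pm(Y)^{-\alpha}Z^\pm$. It shows that $\tilde Z^\pm-\int(q_\pm a_\pm^{-\alpha})(Y)\,d\ell$ is a local martingale, and that
$$
d\langle\tilde Z^\pm\rangle=4\alpha^2(\tilde Z^\pm)^{2-1/\alpha}1_{\{\pm Z>0\}}\,dt .
$$
Thus $\tilde R=\tilde Z^++\tilde Z^-$ has compensator $\tilde\ell=\int\kappa(Y)\,d\ell$. By the Itô–Tanaka formula, $Q=\tilde R^{1/\alpha}$ solves
$$
dQ=(2-2\alpha)\,dt+2\sqrt Q\,d\beta,\qquad\beta=\frac1{2\alpha}\int\tilde R^{1/(2\alpha)-1}1_{\{\tilde R>0\}}\,d\tilde R .
$$
Here $\beta$ is a Brownian motion orthogonal to $M$. So $Q$ is a recurrent squared Bessel process, and $\tilde\ell_\infty=\infty$. By pathwise uniqueness, $\tilde R$ and $\tilde\ell$ are functions of $\beta$.

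Write $Y=\tilde Y\circ\tilde\ell$. Then $\tilde Y$ solves the martingale problem for $\kappa^{-1}\bar{\mathcal L}$. This problem is well posed by (W), because $\kappa$ is bounded away from $0$ and $\infty$.

Tilt $P$ by $\exp(\int\xi\,d\beta-\frac12\int\xi^2dt)$, where $\xi$ is a compactly supported step function. By orthogonality, $\tilde Y$ solves the same martingale problem after tilting, so its law is unchanged. These exponentials are total in $L^2(\sigma(\beta))$. Hence $\tilde Y$ is independent of $\beta$. This proves the representation and determines the law of $(Y,\ell)$.

For bounded continuous $f\ge0$, (13) and balayage give
$$
\begin{aligned}
E\big[f(Y_t)H(\tilde Z_t^\pm\theta^{-\alpha})\big]={}&f(y_0)H\big(\tilde Z_0^\pm(\theta+t)^{-\alpha}\big)\\
&+E\int_0^t\frac{(fq_\pm a_\pm^{-\alpha})(Y_s)}{(\theta+t-s)^\alpha}\,d\ell_s .
\end{aligned}
$$
The right side is already determined, and therefore so is the law of $(Z_t,Y_t)$. We conclude as in Lemma 6. ∎

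This proves Theorem 2.

## 6. Proof of Theorem 3

Here $z_0=0$. The exponential time scale is the one used by Kasahara and Kotani [KaKo] for additive functionals.

Let $r^n_s=N^2\int_0^sG^{-1}du^n$ be the elapsed fast time, and let $Z_s^*=\max_{[0,s]}|Z|$. We claim that
$$
\limsup_n\frac{\log r_s^n}{2N}\le Z_s^*,\qquad\text{and}\qquad\lim_n\frac{\log r_s^n}{2N}=Z_s^*\ \text{ if }Z_s^*>0.\tag{15}
$$
By (V$_0$), for every $\eta>0$ and for $y$ in a compact set,
$$
C_\eta^{-1}e^{(2-\eta)|V|}\le G^{-1}\le C_\eta e^{(2+\eta)|V|}.
$$
The upper bound in (15) follows from $u^n_s\le s$. For the lower bound, let $0<\rho<Z_s^*$. On some subinterval of $[0,s]$, the process $|Z|$ exceeds $\rho$ and is not constant. By (11), $u$ increases on that interval. So $r_s^n\ge e^{(2-\eta)\rho N}$ for large $n$, which proves (15).

**(a)** Take $T=\varepsilon^{-2}=e^{2N}$, and let $s_*$ be the first time $|Z|=1$. By (15), $t_s=0$ for $s<s_*$. By (11) and (12), $s_*<\infty$.

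Since $r^n_s/T=t^n_s\le s$, (15) also gives $Z_s^*\le1$ for all $s$. Reflected Brownian motion exceeds $1$ immediately after hitting it, so $u$ is constant after $s_*$. Then $\ell,A,D,M$ are also constant after $s_*$, and
$$
t_s=(s-s_*)^+ .
$$
The inverse of $t^n$ therefore converges to $t\mapsto s_*+t$, locally uniformly on $(0,\infty)$. By Lemma 2(iv), the two normalized deviations converge to $\Phi(t)M_{s_*}$ and $\Phi(t)\bar b(y_0)\ell_{s_*}$ respectively.

For $\lambda\ge0$ and $\xi\in\mathbb R^d$, put $\vartheta=\lambda+\frac12\xi^T\bar\Sigma(y_0)\xi$. On $[0,s_*]$ we have $Y=y_0$. By Itô's formula, $(1+\vartheta|Z|)e^{i\xi\cdot M-\lambda\ell}$ is a bounded martingale on this interval. Hence
$$
Ee^{i\xi\cdot M_{s_*}-\lambda\ell_{s_*}}=(1+\vartheta)^{-1}.\tag{16}
$$
So $(M_{s_*},\ell_{s_*})$ has the law of $(\sqrt{\mathbf e}\,\bar\Sigma(y_0)^{1/2}\mathbf g,\ \mathbf e)$.

**(b)** Take $N=\varepsilon^{-2}$ and $T=e^{N^2}$. By (15), $t\equiv0$. By (11) and (12), $u$ is then strictly increasing and unbounded.

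In the clock $u$, the limit solves (3)–(4) with $\alpha=\frac12$ and $a_\pm=1$. Lemma 7 gives $Y=\bar Y\circ\ell$, with $\bar Y$ independent of $\mathsf R$.

The original time $e^{2\rho N}$ corresponds to the fast time $Ne^{2\rho N}$. For each $\rho>0$, almost surely $|Z|$ exceeds $\rho$ immediately after hitting it. By (15), the total time at which $r^n=Ne^{2\rho N}$ therefore converges to this hitting time. The result follows from the locally uniform convergence of $Y^n$. ∎

## 7. Proof of Theorem 4

Here $N=\mathsf N(T)$, so $N/T\to0$. Recall that $u=0$.

**Step 1: conditions (L) and (T).** Choose a smooth positive $\tilde h\in L^1(\mu_{y_0})$ such that $\omega=\tilde h/h$ tends to infinity. Let $U_0(x)$ be the expected integral of $\tilde h$ along the frozen diffusion from $x$ until it hits $K$.

Khasminskii's formula [Kh] represents $\mu_{y_0}$, up to a constant, as the mean occupation measure of a stationary cycle from $\partial K$ to a larger sphere and back. So $U_0$ is finite at some point of each component of $K^c$. By Harnack's inequality and interior regularity, it is finite everywhere and solves $L_{y_0}U_0=-\tilde h$ off $K$.

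Multiply $U_0$ by a smooth cutoff that vanishes near $K$ and equals $1$ near infinity. The resulting $U(x)$ satisfies (L). Itô's formula for $U(X^n)/N$ gives
$$
E\int_0^S\omega(X^n)\,dA^n\le CS+U(x_0)/N,
$$
which implies (T).

**Step 2: test functions and condition (C).** Fix $\lambda>0$ and a smooth $g_0\ge0$, supported in $K$, with $\mu_{y_0}(g_0)=1$. Put
$$
\phi^n=\lambda^\alpha N^{-1}\mathcal U^{y_0}_{\lambda/T}\,g_0,\qquad\Psi^n=N(\|\phi^n\|_\infty-\phi^n).
$$
By (5) and regular variation, $\phi^n\to1$ pointwise. By the strong Markov property, $\phi^n$ attains its maximum in $K$. So $\Psi^n\ge0$ vanishes at some point of $K$, and
$$
L_{y_0}\Psi^n=\lambda^\alpha g_0-\lambda(N/T)\phi^n .
$$
The inhomogeneous Harnack inequality [GT, Theorems 9.20 and 9.22] gives $\Psi^n\le C(1+\|\phi^n\|_\infty N/T)$ on each compact set. Evaluating this at one point shows that $\|\phi^n\|_\infty\to1$. Hence $\Psi^n$ is locally bounded, and $\phi^n\to1$ locally uniformly.

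By the interior Schauder estimates, $\Psi^n$ converges in $C^2_{\rm loc}$ along a subsequence. The functions
$$
g^n(x,y):=N(\lambda/T-L_y)\phi^n=\lambda^\alpha g_0+(L_y-L_{y_0})\Psi^n
$$
vanish for $x\notin K$, and they converge uniformly to a bounded continuous $g$. Since $\phi^n=N^{-1}\mathcal U^y_{\lambda/T}\,g^n(\cdot,y)$, condition (5) gives
$$
\mu_y(g)=\lambda^\alpha\quad\text{for every }y.\tag{17}
$$
In particular $\mu_y(h)=\lambda^\alpha/\pi_y(g/h)$ is continuous. So (C) holds and Lemma 2 applies.

**Step 3: the clock.** The processes
$$
\mathcal N^n_s=e^{-\lambda t^n_s}\phi^n(X^n_s)+\int_0^se^{-\lambda t^n}(g^n/h)\,dA^n
$$
are martingales, uniformly bounded on bounded intervals. By (17) and Lemma 2(i), the integral converges to $\lambda^\alpha\int_0^se^{-\lambda t}d\ell$.

We may assume that, for each integer $S$, $\mathcal N^n_S$ converges jointly with the other processes to some $\mathcal N^{(S)}$. For $s<S$, let $\mathcal N_s$ be the càdlàg version of $E[\mathcal N^{(S)}\mid\mathcal F_s]$.

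Let $F_s$ be a bounded, continuous, nonanticipating functional of $(t,A,D,M)$. Write $F^n_s$ for its value on the $n$-th processes. By optional projection,
$$
E\int_0^SF\mathcal N\,dA=E\Big[\mathcal N^{(S)}\int_0^SF\,dA\Big]=\lim_nE\int_0^SF^n\mathcal N^n\,dA^n .
$$
The same identity holds with $ds$ in place of $dA$ and $dA^n$. In particular, $\mathcal N$ does not depend on $S$. Define the càdlàg process $\phi$ by
$$
\mathcal N_s=e^{-\lambda t_s}\phi_s+\lambda^\alpha\int_0^se^{-\lambda t}d\ell .
$$
The identity with $ds$ gives $0\le\phi\le1$. The identity with $dA$, together with (T) and Step 2, gives $\phi_s=1$ for $dA$-a.e. $s$. Also $E\mathcal N_0=1$.

Let $s_v=\inf\{s:\ell_s>v\}$, $\tau_v=t_{s_v}$ and $\mathcal G_v=\mathcal F_{s_v}$. If $s_v<\infty$, then $\phi_{s_v}=1$ by right-continuity. If $s_v=\infty$, then $\tau_v=\infty$ by Lemma 2(iii). Since $\mathcal N$ is bounded up to $s_v$, optional stopping shows that
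$$
e^{-\lambda\tau_v}+\lambda^\alpha\int_0^ve^{-\lambda\tau_w}dw\quad\text{is a }\mathcal G\text{-martingale of mean }1.\tag{18}
$$
This is a property of the limit law, so it holds for every $\lambda>0$. By integration by parts, $e^{-\lambda\tau_v+\lambda^\alpha v}$ is also a martingale of mean $1$.

**Step 4: the case $\alpha>0$.** Letting $\lambda\to0$ shows that $\tau$ is finite. So $\tau$ is a $\mathcal G$-subordinator with Laplace exponent $\lambda^\alpha$. It is strictly increasing and unbounded. Since $t+A=s$, the same is true of $t$. All processes therefore converge in the clock $t$, and in that clock $\ell$ is the inverse of $\tau$.

Let $\lambda(\cdot)\ge0$ be a compactly supported step function. Then
$$
\exp\Big(-\int_0^v\lambda(w)\,d\tau_w+\int_0^v\lambda(w)^\alpha dw\Big)
$$
is a bounded martingale of finite variation. Tilting by it preserves every continuous $\mathcal G$-local martingale and its bracket. It therefore preserves the law of any continuous solution of a well-posed martingale problem in $\mathcal G$. These exponentials determine the law of $\tau$, so every such solution is independent of $\tau$.

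In the long-time regime, apply this to $\bar Y_v=Y_{s_v}$. This proves (b).

In the fluctuation regime, write $M_{s_v}=\int_0^v\bar\Sigma(y(\tau_{w-}))^{1/2}d\mathsf B_w$ on a product extension of the probability space. Apply the same argument to the Brownian motion $\mathsf B$. Together with Lemma 2(iv), this proves (a) for $\alpha>0$.

**Step 5: the case $\alpha=0$.** Now $Ee^{-\lambda\tau_v}=e^{-v}$ for every $\lambda>0$. So $\tau_v\in\{0,\infty\}$, and $\ell_\infty$ is standard exponential. Thus $\ell$ increases only while $t=0$ and $Y=y_0$. It follows that $t_s=(s-s_*)^+$ with $s_*=\mu_{y_0}(h)\ell_\infty$. As in Section 6(a), it remains only to prove (16).

Let $\mathcal W_v=\exp(i\xi\cdot M_{s_v}-\lambda(v\wedge\ell_\infty))$. Itô's formula gives
$$
E\mathcal W_\infty=1-\vartheta\,E\int_0^{\ell_\infty}\mathcal W_v\,dv .
$$
By (18), the compensator of $1_{\{v\ge\ell_\infty\}}$ is $v\wedge\ell_\infty$. Since $\mathcal W$ is bounded and continuous, the last expectation equals $E\mathcal W_\infty$. Hence $E\mathcal W_\infty=(1+\vartheta)^{-1}$, which is (16). ∎
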